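# Percolation on random tessellations: uniqueness without trifurcations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ziesche proved that Bernoulli percolation on a stationary tessellation has at most one infinite cluster, provided the mean number of cells meeting a cube is finite. We give a self-contained proof of about one page. It uses no ergodic theory, zero–one law or trifurcations, and rests on one inequality valid on every finite graph. We also give short proofs of his two theorems on non-triviality of the phase transition.

## 1. Statements and previous work

A *tessellation* of $\mathbb R^d$ is a locally finite cover by compact convex *cells* with non-empty, pairwise disjoint interiors. Let $M$ be a stationary random tessellation. Each cell $Z$ has a centre $z(Z)\in Z$, chosen measurably and covariantly under translations. Distances and diameters are taken in the sup norm.

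Two cells are adjacent in the graph $G_M$ if their intersection has dimension $d-1$. They are adjacent in $G_M^*$ if they intersect. All results below hold for both graphs.

Given $M$, colour the cells independently, black with probability $p$ and white otherwise. Let $\theta(p)$ be the probability that the *zero cell*, the cell containing the origin, lies in an infinite black cluster. Put $p_c=\sup\{p:\theta(p)=0\}$.

Our main subject is the uniqueness theorem.

**Theorem 1** ([Z, Theorem 3.1]). *Let $N$ be the number of cells meeting $[0,1]^d$. If $\mathbb EN<\infty$, then for every $p\in[0,1]$ there is almost surely at most one infinite black cluster.*

The other two principal results of [Z] say that $0<p_c<1$ for scale-mixing tessellations and for tame tessellations. They are stated and proved in Section 3.

### Previous proofs

On lattices, uniqueness is due to Aizenman, Kesten and Newman [AKN]. Their proof was shortened by Gandolfi, Grimmett and Russo [GGR]. That argument sums a fluctuation estimate over individual clusters and treats large and small clusters separately. Its version for irregular graphs [Z, Theorem 2.2] needs hypotheses on degrees and growth. Quantitative versions based on cluster exploration appear in [C1, Hu].

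The simplest proof I know of is that of Burton and Keane [BK]; see also [LP, Chapter 7]. Ziesche adapts it to prove Theorem 1 in five steps:

1. Decompose $M$ into ergodic components, and use that independent colouring preserves ergodicity.
2. Exclude any finite number $k\ge2$ of infinite clusters, as in [NS].
3. From infinitely many clusters, construct trifurcations of bounded combinatorial and Euclidean size.
4. Bound the number of trifurcations by a combinatorial lemma.
5. Compare volume with surface.

### What is new

The theorems are Ziesche's, and the contribution here is their proofs. For Theorem 1, steps 1–4 are replaced by Lemma 2 and the blackening of a single path.

The idea is to split the clusters that reach the boundary into just *two* groups. Inclusion–exclusion then counts exactly the vertices where the groups touch. The split is specified by a subset of the boundary, so a union bound over all splits is cheap. Cluster sizes and vertex degrees never enter. The proof also allows a weaker moment assumption (Remark 3). Unlike Burton–Keane, it needs independent colours, which Theorem 1 assumes.

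The statistic $F$ below comes from [AKN, GGR], and the random split is Erdős's argument for large cuts. The closest work I know is Cerf's [C2, Theorem 33.1], which derives a two-arm inequality on $\mathbb Z^d$ from a Gaussian bound on pivotal sets. For a fixed split, identity (1) gives a bound of that kind, and I claim no priority for that step. I have consulted only parts of [C2], so it may overlap further with Lemma 2.

For non-triviality, [Z] gives four arguments, one for each bound on $p_c$ in each framework. Here a single estimate per framework gives both bounds. No result of [Z] is used.

### Two elementary facts

**(F1)** *The cells meeting a connected open set $O$ form a connected set in $G_M$.*

Indeed, join interior points of two such cells by a polygonal path in $O$. Perturb the path to avoid the finitely many nearby intersections $Z\cap Z'$ of dimension at most $d-2$. Successive cells along it are then adjacent. In particular $G_M$ and $G_M^*$ are connected.

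**(F2)** *On a fixed countable graph with $p>0$, let $\mathcal E$ be a null event. Almost surely, no colouring obtained by blackening finitely many vertices belongs to $\mathcal E$.*

Indeed, blackening a fixed finite set produces the law conditioned on that set being black, which is an event of positive probability. There are only countably many finite sets.

## 2. Uniqueness

**Lemma 2.** *Colour the vertices of a finite graph with vertex set $V$ independently, black with probability $p>0$. Let $B\subseteq V$. Let $H$ be the set of white vertices adjacent to two distinct black clusters that both meet $B$. Then*
$$\mathbb E|H|\le \frac3p\sqrt{|V|\,|B|}.$$

*Proof.* Put $n=|V|$ and $k=|B|$; we may assume $k\ge1$. Let $X_v$ be the indicator that $v$ is black. For $S\subseteq B$, let $R(S)$ consist of $S$, the black clusters meeting $S$, and all neighbours of these clusters. Define
$$F(S)=\sum_{v\in R(S)}(p-X_v).$$

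*A deterministic inequality.* Fix the colouring. Toss a fair coin for each black cluster. Let $S$ be the set of vertices of $B$ lying in clusters that get heads, and let $T=B\setminus S$.

We have $R(S)\cup R(T)=R(B)$. Every vertex of $R(S)\cap R(T)$ is white, because no black cluster meets both $S$ and $T$. Hence
$$F(S)+F(T)-F(B)=p\,|R(S)\cap R(T)|. \tag{1}$$
A vertex of $H$ lies in $R(S)\cap R(T)$ whenever its two clusters get different coins, which has probability $1/2$. Averaging (1) over the coins gives
$$\frac p2|H|\le 2\max_{S\subseteq B}F(S)-F(B). \tag{2}$$

*Its expectation.* Now fix a deterministic $S\subseteq B$. Reveal colours one at a time, always choosing an unrevealed vertex that lies in $S$ or is adjacent to a revealed black vertex. This reveals exactly $R(S)$, in at most $n$ steps. Given the past, each new colour is Bernoulli$(p)$.

Each increment $p-X_v$ has mean zero and satisfies Hoeffding's bound $\mathbb Ee^{\lambda(p-X_v)}\le e^{\lambda^2/8}$. (The second derivative of the logarithm of the left side is a Bernoulli variance, so it is at most $1/4$.) Successive conditioning gives
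$$\mathbb EF(S)=0,\qquad \mathbb Ee^{\lambda F(S)}\le e^{\lambda^2n/8}.$$
By Jensen's inequality, for $\lambda>0$,
$$\exp\Big(\lambda\,\mathbb E\max_SF(S)\Big)\le\sum_{S\subseteq B}\mathbb Ee^{\lambda F(S)}\le 2^ke^{\lambda^2n/8}.$$
Taking $\lambda=2\sqrt{k/n}$ gives $\mathbb E\max_SF(S)\le\frac34\sqrt{nk}$. Now take expectations in (2). ∎

**Proof of Theorem 1.** We may assume $p>0$. Call a cell a *contact* if it is white and adjacent to two distinct infinite black clusters. Let $\mu$ be the expected number of contacts with centre in $[0,1)^d$.

For an integer $L\ge1$, let $V$ be the set of cells meeting $[0,L]^d$, and let $B$ be the set of cells meeting its boundary. By stationarity,
$$\mathbb E|V|\le L^d\,\mathbb EN,\qquad \mathbb E|B|\le 2dL^{d-1}\,\mathbb EN.$$
A cell of $V\setminus B$ lies in the interior of the cube, so all its neighbours belong to $V$. A path can therefore leave $V$ only from $B$. It follows that every contact in $V\setminus B$ belongs to the set $H$ of Lemma 2, for the graph induced on $V$.

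Apply the lemma conditionally on $M$, and then use Cauchy–Schwarz:
$$\mu L^d\le \mathbb E|B|+\frac3p\sqrt{\mathbb E|V|\;\mathbb E|B|}=O(L^{d-1/2}).$$
Thus $\mu=0$, and almost surely there are no contacts.

Now take any colouring in which two cells $x,y$ lie in distinct infinite black clusters. Blacken the white cells of a finite path from $x$ to $y$, one at a time. Just before $x$ and $y$ become connected, the next cell to be blackened is a contact. By (F2), applied conditionally on $M$, such colourings have probability zero. ∎

**Remark 3 (a weaker hypothesis).** *For $d\ge2$ it suffices that $\mathbb EN^s<\infty$, where $s=(d-1)/d$.*

Restrict the sum defining $F$ to a fixed set $D\subseteq V$. There are then at most $|D|$ increments, and the same proof gives $\mathbb E|H\cap D|\le(3/p)\sqrt{|D||B|}$. Let $D$ consist of the cells of $V\setminus B$ with volume at least $\eta$ and diameter at most $1/\eta$. Then $|D|\le L^d/\eta$.

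The variable $|B|$ is at most a sum of $m=2dL^{d-1}$ variables distributed as $N$. So for every $u>0$,
$$\mathbb E|B|^s\le(mu)^s+m\,\mathbb E[N^s;N>u].$$
Hence $\mathbb E|B|^s=o(L^{d-1})$. Since $s\ge1/2$, Jensen's inequality gives $\mathbb E\sqrt{|B|}=o(L^{d/2})$. The expected number of contacts in $D$ is therefore $o(L^d)$, so contacts with these volume and diameter bounds have intensity zero. Let $\eta\to0$ and conclude as before.

## 3. Non-triviality of the phase transition

Throughout this section $d\ge2$; on the line $p_c=1$.

### 3.1 One criterion for both bounds

Mark each cell independently with probability $q\in(0,1)$, and let $W$ be the union of the marked cells. Write $\Lambda(x,r)=x+(-r,r)^d$ and define
$$A(x,t)=\{W\cap\Lambda(x,2t)\text{ contains a curve of diameter at least }t\}.$$

We use planar duality in the following form. Let $K$ be a finite union of compact convex subsets of a closed rectangle. If no curve in $K$ joins two given opposite sides, then a curve in the rectangle avoiding $K$ joins the other two sides. This is the Hex theorem on a sufficiently fine grid, since $K$ has finitely many components, all compact and path-connected.

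**Lemma 4.** *If almost surely only finitely many of the events $A(0,2^j)$, $j\ge0$, occur, then $q\le p_c\le1-q$.*

*Proof.* First let the marked cells be the black ones. If the zero cell lies in an infinite black cluster, that cluster is unbounded and every $A(0,2^j)$ occurs. So $\theta(q)=0$.

Next let the marked cells be the white ones. In the plane $\mathbb R^2\times\{0\}^{d-2}$, let $\mathcal R_j$ be the closed rectangle centred at $0$ with side lengths $2^{j+1}$ and $2^j$. Take its long side horizontal for even $j$ and vertical for odd $j$.

For all large $j$, no curve in $W\cap\mathcal R_j$ joins the long sides. By duality, a curve in $\mathcal R_j\setminus W$ joins the short sides. The curves for $j$ and $j+1$ cross $\mathcal R_{j+1}$ in different directions, so they meet. Hence the open set $\mathbb R^d\setminus W$ has an unbounded component.

The cells meeting this component are black and infinite in number, and they are connected by (F1). So there is almost surely an infinite black cluster, and (F2) gives $\theta(1-q)>0$. Since $\theta$ is non-decreasing, the lemma follows. ∎

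### 3.2 Scale-mixing tessellations

An event is *determined by* a set $Q$ if it depends only on the collection of non-empty traces $Z\cap Q$, $Z\in M$. The tessellation is *scale-mixing of polynomial speed* if, for any two disjoint closed axis-parallel boxes $Q,Q'$, there are $c_1,c_2>0$ such that
$$|\mathbb P(\mathcal E\cap\mathcal E')-\mathbb P(\mathcal E)\mathbb P(\mathcal E')|\le c_1t^{-c_2} \tag{3}$$
for all large $t$ and all events $\mathcal E,\mathcal E'$ determined by $tQ,tQ'$ respectively.

Let $\gamma<\infty$ be the intensity of the centres, and let $\Delta$ be the diameter of the typical cell.

**Theorem 5** ([Z, Theorem 4.2]). *If $M$ is scale-mixing of polynomial speed and $\mathbb E\Delta^{d+\varepsilon}<\infty$ for some $\varepsilon>0$, then $0<p_c<1$.*

*Proof.* We use the classical quadratic recursion, as in [G, Z]. Put $f(t)=\mathbb P(A(0,t))$. The constants $C,c>0$ below do not depend on $q$.

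Let $\Pi$ be the finite set of pairs $u,v\in\mathbb Z^d\cap[-16,16]^d$ with $|u-v|\ge7$. A curve realising $A(0,8t)$ has two points at distance at least $8t$. Round these points to $t\mathbb Z^d$, and follow the curve from each until it has moved distance $t$. This shows that
$$A(0,8t)\subseteq\bigcup_{(u,v)\in\Pi}A(tu,t)\cap A(tv,t).$$

Fix $(u,v)\in\Pi$. Given $M$, the two events are independent unless some cell meets both $\Lambda(tu,2t)$ and $\Lambda(tv,2t)$. Such a cell has diameter $\ell\ge t$, and its centre lies in $\Lambda(tu,3\ell)$. By Campbell's formula, which defines the typical cell, the expected number of such cells is at most
$$\gamma\,\mathbb E[(6\Delta)^d;\Delta\ge t]\le Ct^{-\varepsilon}.$$

Let $g,g'$ be the conditional probabilities of the two events given $M$. Distinct cells meeting an open box have distinct traces on it. So $g$ and $g'$ are determined by the disjoint boxes $t(u+[-2,2]^d)$ and $t(v+[-2,2]^d)$. Integrating (3) for the events $\{g>x\}$ and $\{g'>y\}$ over $x,y\in[0,1]$ gives $\mathbb E[gg']\le f(t)^2+c_1t^{-c_2}$. Therefore, for all large $t$,
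$$f(8t)\le|\Pi|f(t)^2+Ct^{-c}. \tag{4}$$

Write $f_j=f(2^j)$. Choose $J$ so that (4) holds for $t\ge2^J$ and $C2^{-cJ}\le1/(4|\Pi|)$. For fixed $t$, local finiteness and dominated convergence give $f(t)\to0$ as $q\to0$. So we can choose $q>0$ with $f_j\le1/(2|\Pi|)$ for $j=J,J+1,J+2$.

By (4) and induction, this bound holds for all $j\ge J$. Then (4) gives $f_{j+3}\le f_j/2+C2^{-cj}$, so $\sum_j f_j<\infty$. Borel–Cantelli and Lemma 4 finish the proof. ∎

### 3.3 Tame tessellations

An *animal* is a finite nearest-neighbour connected subset of $\mathbb Z^d$. For a mesh $\delta>0$, put $Q_v=\delta(v+[-\frac12,\frac12]^d)$. Let $Y_v$ be the number of cells with centre in $Q_v$. Let $U_v=1$ if some cell meets both $Q_v$ and a cube $Q_w$ with $|w-v|\ge2$. Otherwise let $U_v=0$, and call $v$ and its cube *good*. Write $Y(\zeta)$ and $U(\zeta)$ for the sums over $\zeta$.

An ergodic tessellation is *tame* if there are constants $a_0<\infty$ and $b_0<1$ such that almost surely
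$$\limsup_{n\to\infty}\max_\zeta\frac{Y(\zeta)}n\le a_0,\qquad \limsup_{n\to\infty}\max_\zeta\frac{U(\zeta)}n\le b_0.$$
The maxima are over animals of size $n$ containing $0$. The first condition is required for some mesh $\delta_1$ and the second for some mesh $\delta_2$.

**Theorem 6** ([Z, Theorem 5.2]). *If $M$ is tame, then $0<p_c<1$. Moreover, there are constants $K,K'$ such that almost surely, for all large $n$:*

1. *at most $K^n$ connected sets of $n$ cells contain the zero cell;*
2. *each of these sets has at most $K'n$ neighbouring cells.*

The covering idea in Step 2 below is Ziesche's. Step 1 extends it to sets far from the origin, which removes his separate contour argument for $p_c<1$. We use stationarity but not ergodicity.

*Proof.* The closed grid cubes meeting a compact connected set are indexed by an animal, because the cubes containing any one point are. In particular, the cubes of an animal $\zeta\ni0$ of mesh $\delta_2$ are covered by an animal of mesh $\delta_1$ that contains $0$ and has size $O(|\zeta|)$. So, after changing $a_0$ and rescaling, both conditions hold with mesh $1$.

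**Step 1: the excess is sublinear.** Fix $a>\max(a_0,1)$ and $b\in(b_0,1)$. Define
$$r(v)=\sup_{\text{animals }\zeta\ni v}\max\{0,\;Y(\zeta)-a|\zeta|,\;U(\zeta)-b|\zeta|\}.$$
This field is stationary and, by tameness, almost surely finite. Every animal $\zeta\ni v$ satisfies
$$Y(\zeta)\le a|\zeta|+r(v),\qquad(1-b)|\zeta|\le\#\{\text{good sites of }\zeta\}+r(v). \tag{5}$$
Adding one site to an animal shows that $|r(v)-r(w)|\le a$ for nearest neighbours $v,w$. We claim that almost surely
$$\max_{|v|\le t}r(v)=o(t). \tag{6}$$

Suppose this maximum exceeds $\eta t$ for some $\eta>0$ and arbitrarily large $t$. For those $t$, the Lipschitz bound gives $r\ge\eta t/2$ on a fixed positive fraction of the sites in $[-2t,2t]^d$. So the sets $\{r>k\}$ have upper density bounded below, uniformly in $k$.

By the pointwise ergodic theorem for stationary fields on $\mathbb Z^d$ [W], the density of $\{r>k\}$ in centred cubes converges almost surely to $\mathbb P(r(0)>k\mid\mathcal I)$, where $\mathcal I$ is the invariant $\sigma$-field. This tends to $0$ almost surely as $k\to\infty$, which proves (6).

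**Step 2: counting.** Let $\alpha$ be a set of $n$ cells connected in $G_M^*$. Its *shadow* $\zeta(\alpha)$ is the animal of sites whose cubes meet a cell of $\alpha$. A cell meets at most $3^d$ good cubes. So for $v\in\zeta(\alpha)$, (5) gives
$$(1-b)|\zeta(\alpha)|\le3^dn+r(v). \tag{7}$$

Suppose $n\ge r(v)$. Then $|\zeta(\alpha)|\le Cn$, where $C=(3^d+1)/(1-b)$. At most $(2d+1)^{2Cn}$ animals of size at most $Cn$ contain $v$, as one sees by walking around a spanning tree. By (5), the cubes of each contain the centres of at most $(aC+1)n$ cells. Every cell of $\alpha$ has its centre in a cube of $\zeta(\alpha)$. With $K=(2d+1)^{2C}2^{aC+1}$, we obtain
$$\#\{\text{connected }\alpha:\ |\alpha|=n,\ v\in\zeta(\alpha)\}\le K^n\qquad\text{for }n\ge r(v). \tag{8}$$
Taking $v=0$ proves assertion 1.

Now let $\alpha$ contain the zero cell, with $n\ge r(0)$, and let $\bar\alpha$ consist of $\alpha$ and its neighbours. Every cell of $\bar\alpha$ meets a cube of $\zeta(\alpha)$. So every good site of $\zeta(\bar\alpha)$ is within distance $1$ of $\zeta(\alpha)$. By (5),
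$$(1-b)|\zeta(\bar\alpha)|\le3^dCn+n,\qquad|\bar\alpha|\le Y(\zeta(\bar\alpha))\le a|\zeta(\bar\alpha)|+n.$$
This proves assertion 2.

**Step 3: the criterion.** Let $q=1/(2K)$, and condition on an $M$ satisfying (6). Let $t$ be a large integer and suppose $A(0,t)$ occurs. The marked cells meeting the curve form a finite set $\alpha$ that is connected in $G_M^*$. Its shadow has at least $t$ sites and contains a site $v$ with $|v|\le2t$.

By (6) and (7), $|\alpha|\ge ct\ge r(v)$, where $c=(1-b)/(2\cdot3^d)$. So (8) gives
$$\mathbb P(A(0,t)\mid M)\le(4t+1)^d\sum_{n\ge ct}(Kq)^n\le(4t+1)^d\,2^{1-ct}.$$
This is summable along $t=2^j$. Borel–Cantelli, applied conditionally on $M$, and Lemma 4 give $q\le p_c\le1-q$. ∎
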